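\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dens}{dens}

\title{Computing the Rank and the Covering Number\\ of a Substitution System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{rank} of a measure-preserving transformation is the least number of Rokhlin towers needed to approximate it, and its \emph{covering number} is the largest proportion of the space on which one tower suffices. We prove that the covering number of every primitive aperiodic substitution lies in the number field generated by its Perron eigenvalue. If the system is rigid, both invariants equal $1$. If it is not, we give an algorithm that computes both exactly. For substitutions of constant length no hypothesis on rigidity is needed: the rank is computable, and the covering number is a computable rational number.
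\end{abstract}

\section{Introduction}

Let $T$ be an invertible ergodic transformation of a non-atomic standard probability space $(X,\mu)$. A \emph{tower} of height $h$ is a list of disjoint sets $B,TB,\dots,T^{h-1}B$, called its levels. Some disjoint towers \emph{$\varepsilon$-approximate} a finite partition $P$ if each level can be labelled by an atom of $P$ so that the points lying in a level, but not in its label, have total measure at most $\varepsilon$.

Let $F_r$ be the supremum of the numbers $c$ with the following property: for all $P$, $\varepsilon>0$ and $h_0$, there are at most $r$ disjoint towers, of heights at least $h_0$ and total measure at least $c$, that $\varepsilon$-approximate $P$. The \emph{rank} of $T$ is the least $r$ with $F_r=1$ \cite{ORW}. The \emph{covering number}, or local rank, is $F^*=F_1$ \cite{Fer84,King}. Both are invariants of measure-theoretic isomorphism; see the survey \cite{Fer97}.

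A \emph{substitution} is a morphism $\sigma$ of the free monoid on a finite alphabet $A$. It is \emph{primitive} if, for some $n$, every word $\sigma^n(a)$ contains every letter. Let $X$ be the set of two-sided sequences all of whose factors occur in words $\sigma^n(a)$. We call $\sigma$ \emph{aperiodic} if $X$ is infinite. For primitive $\sigma$, the shift $T$ on $X$ has a unique invariant probability measure $\mu$, and its rank is at most $|A|$ \cite{Que}. The true value can be smaller.

\begin{example}
Every ergodic system with discrete spectrum has rank one \cite{dJ76}. This covers the Fibonacci substitution $0\to01$, $1\to0$.
\end{example}

\begin{example}
The substitution $0\to0012$, $1\to12$, $2\to012$ gives Chacon's transformation, which is weakly mixing and also has rank one; see \cite{Fer97}.
\end{example}

\begin{example}
The Thue--Morse substitution $0\to01$, $1\to10$ has rank two, by a theorem of del Junco \cite{dJ77}. The words $\sigma^n(01)$ show that $F^*\ge 2/3$.
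\end{example}

\begin{example}
The Rudin--Shapiro system has rank four; see \cite{Lem,Fer97}. Mentzen \cite{Men} gave examples of every finite rank.
\end{example}

Lower bounds on the rank are the difficult part of such results. The towers may have any heights, and the words read along one tower need only be close in Hamming distance. The known arguments are adapted to particular families. To our knowledge, the question

\medskip
\centerline{Given $\sigma$, what are its rank and its covering number?}
\medskip

\noindent has not been answered even when $\sigma$ has \emph{constant length}, meaning that all the words $\sigma(a)$ have the same length. Nor was the covering number known to be algebraic. There are results on related quantities: Chekhova \cite{Che} computed covering numbers of rotations for towers of intervals, and Donoso, Maass and Radi\'c \cite{DMR} gave a formula for the partial rigidity rate in constant length. The topological rank \cite{DDMP} and the rank of an automatic sequence in the sense of Bell and Shallit \cite{BS} are different invariants, defined by exact decompositions.

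In this paper we show that $F^*\in\Q(\theta)$ for every primitive aperiodic substitution, where $\theta$ is the Perron eigenvalue of its incidence matrix (Theorem~\ref{covthm}). Recall that $T$ is \emph{rigid} if $T^{q_i}$ tends weakly to the identity for some $q_i\to\infty$. We show that rigid substitutions have rank one (Lemma~\ref{rigid}), and we give algorithms that compute both invariants for all the others (Corollary~\ref{covalg} and Theorem~\ref{rankthm}).

In constant length rigidity is decidable, so there the question is answered completely (Theorem~\ref{constthm}). For other substitutions the algorithms must be told whether the system is rigid, and we do not know how to decide this.

\section{Substitutions and towers}

From now on $\sigma$ is primitive and aperiodic, and $d=|A|$. A word is \emph{legal} if it is a factor of a point of $X$. For words of equal length, $\bar d(u,v)$ is the proportion of positions at which they differ. To compute an element of $\Q(\theta)$ means to write it as a polynomial in $\theta$ over $\Q$. Comparisons and linear programs over this ordered field can be carried out exactly.

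Replacing $\sigma$ by a power does not change $X$ and does not enlarge $\Q(\theta)$. After passing to a computable power, we may assume that no quotient of two distinct nonzero eigenvalues of the incidence matrix is a root of unity. We use four standard facts; see \cite{Que} for background.

\begin{itemize}
\item[(S1)] The limit $\lambda(w)=\lim_n|\sigma^n(w)|/\theta^n$ is a computable positive element of $\Q(\theta)$ for every nonempty word $w$. It is additive, and $\lambda(\sigma(w))=\theta\lambda(w)$. Fix an integer $\kappa\ge\max_{a,b\in A}\lambda(a)/\lambda(b)$. Then $\theta^n/\kappa\le|\sigma^n(a)|\le\kappa\theta^n$, and hence $\lambda(a)\le\kappa$, for all $a\in A$.

\item[(S2)] There is a computable integer $L$ such that every legal word of length $Lq$ contains every legal word of length $q$. One can take $L\ge2\kappa^2\theta^{j+1}$, where each $\sigma^j(a)$ contains all legal words of length two.

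\item[(S3)] (Moss\'e's theorem \cite{Mos,BSTY}.) For every $n$, each $x\in X$ is cut in a unique way into consecutive blocks $\sigma^n(a)$ whose labels $a$ spell a point of $X$. We call these labelled blocks the \emph{$n$-tiles} of $x$. There is an $R_n$ such that $x[-R_n..R_n]$ determines the position and the label of the $n$-tile covering $0$.

\item[(S4)] Let $G$ be the rational vector space spanned by the sequences $(|\sigma^n(a)|)_{n\ge d}$, for $a\in A$. It is closed under $g(n)\mapsto g(n+1)$, and equality in $G$ is decidable. Its elements are non-degenerate linear recurrence sequences, so by the Skolem--Mahler--Lech theorem \cite{EPSW} a nonzero element has only finitely many zeros. We write $\lambda(g)=\lim_n g(n)/\theta^n\in\Q(\theta)$.
\end{itemize}

\begin{lemma}\label{additive}
Let $f$ be a real function on legal words such that $|f(zz')-f(z)-f(z')|\le C$ whenever $zz'$ is legal. Then $f(z)/|z|$ and $f(z)/\lambda(z)$ converge as $|z|\to\infty$.
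\end{lemma}

\begin{proof}
Cut $z$ into blocks of length $N$ in the $N$ possible ways, and average. Up to an error $C/N+O_N(1/|z|)$, the number $f(z)/|z|$ is the mean of $f(u)/N$ over the factors $u$ of $z$ of length $N$, counted with multiplicity. This mean converges by unique ergodicity. Letting $N\to\infty$ proves the first claim. The second follows, since $\lambda(z)/|z|$ has a positive limit.
\end{proof}

We next translate towers into words in the usual way. A \emph{family} is a nonempty set of legal words of a common length. An \emph{$r$-scheme} is a sequence $(\cW_i)$ of $r$-tuples of families whose lengths tend to infinity and whose $\bar d$-diameters tend to zero. Let $\cov_i(z)$ be the largest number of positions of $z$ that can be covered by disjoint occurrences of words from the families of $\cW_i$. By Lemma~\ref{additive}, the limit
\[
\dens(\cW_i)=\lim_{|z|\to\infty}\cov_i(z)/|z|
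\]
over legal words exists.

\begin{lemma}\label{schemes}
$F_r$ is the supremum of $\limsup_i\dens(\cW_i)$ over all $r$-schemes.
\end{lemma}

\begin{proof}
Suppose that $r$ towers of total measure at least $c$ give an $\varepsilon$-approximation of the partition by the letter $x[0]$. From a tower of height $h$, discard the columns over those base points $x$ for which $x[0..h-1]$ is at distance more than $\sqrt\varepsilon$ from the word of labels. This removes total measure at most $\sqrt\varepsilon$. The remaining words of each tower form a family of diameter at most $2\sqrt\varepsilon$. (If a tower is missing or nothing remains of it, use any one long legal word.) By the ergodic theorem these families have density at least $c-\sqrt\varepsilon$. Letting $\varepsilon\to0$ and $h_0\to\infty$ gives one inequality.

Conversely, suppose $\dens(\cW_i)>c$. Take a Rokhlin tower of very large height $N$ and measure close to $1$. For each legal word $z$ of length $N$, choose occurrences that attain $\cov_i(z)$, and cut the columns that read $z$ along them. Grouping the pieces by family gives $r$ disjoint towers of total measure more than $c$.

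Now consider the partition by $x[-m..m]$, and label the levels of each tower using one fixed word of its family. If the family has length $h$ and diameter $\eta$, the mislabelled proportion of the tower is at most $(2m+1)\eta+2m/h$. This tends to zero along the scheme. Every finite partition is approximated by coarsenings of these partitions, so the other inequality follows.
\end{proof}

\begin{lemma}\label{rigid}
\begin{itemize}
\item[(a)] If $T$ is rigid, then it has rank one and $F^*=1$.
\item[(b)] If $T$ is not rigid, there is a $\delta>0$ such that, for every $q\ge1$, every legal word $w$ with $|w|\ge2Lq$ has $w[j]\ne w[j+q]$ for at least $\delta|w|$ indices $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\phi(q)=\mu\{x:x[0]\ne x[q]\}$, which is positive by aperiodicity. Then $T$ is rigid if and only if $\inf_{q\ge1}\phi(q)=0$. Let $\Delta(q)$ be the maximum of $\bar d(u,v)$ over legal words $uv$ with $|u|=|v|=q$. Averaging gives $\phi(q)\le\Delta(q)$. A word attaining the maximum occurs in every legal word of length $2Lq$, so $\Delta(q)\le2L\phi(q)$.

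(a) Take $q\to\infty$ with $\Delta(q)\to0$, and put $N=\lceil\Delta(q)^{-1/2}\rceil$. Fix a legal word $u$ of length $q$, and take the family of legal words within distance $N\Delta(q)$ of $u$. Its diameter tends to zero. In a point of $X$, every occurrence of $u$ begins a run of $N$ consecutive words of the family. After the run, $u$ occurs again within $Lq$ positions. The density is therefore at least $N/(N+L)$, which tends to $1$.

(b) The word $w$ contains at least $|w|/(4Lq)$ disjoint factors of length $2Lq$. Each contributes at least $q\Delta(q)$ indices. Take $\delta=\inf_q\Delta(q)/(4L)$.
\end{proof}

Our algorithms will not need to know $\delta$, nor any bound on the zeros in (S4).

\section{Computing the intervals of agreement}\label{agree}

Throughout this section $T$ is not rigid. We describe all the ways in which two long legal words can be close in Hamming distance. The first step shows that the relative position of their tiles comes from a finite list.

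\begin{lemma}\label{offset}
There is a computable integer $H$, and for each integer $H'$ a computable finite set $G(H')\subset G$, with the following property.

For each $n$ in an infinite set $\cN$, suppose we are given points $x,y\in X$ and an interval $I\subset\Z$ of length at least $H\theta^n$, such that $x$ and $y$ differ at $o(\theta^n)$ positions of $I$. Let $t$ and $t'$ be the starting points of an $n$-tile of $x$ and an $n$-tile of $y$, both within $H'\theta^n$ of the left end of $I$. Then for every large $n\in\cN$ there is a $g\in G(H')$ with $t'-t=g(n)$.
\end{lemma}

\begin{proof}
Call an interval of length $m=\lceil2L\kappa\theta^n\rceil$ a window. The \emph{type} of a point of $X$ on a window is the pair $(U,s)$, where $U$ is spelled by the $n$-tiles meeting the window, and the window starts at position $s$ of $\sigma^n(U)$. The type determines the word in the window. We have $0\le s<\kappa\theta^n$ and $|U|\le R$, where $R=3L\kappa^2+2$.

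Put $H=\kappa(LR+2)$, and shorten $I$ on the right to length $\lceil H\theta^n\rceil$. It still contains $LR$ complete $n$-tiles of $x$. By (S2), every possible type is the type of $x$ on some window inside $I$.

Let $B$ be the number of legal words of length at most $R$. We can successively choose types $(U_l,s_l)$, for $0\le l\le B$, and windows $I_0,\dots,I_{B-1}\subset I$, such that on $I_l$ the point $x$ has type $(U_l,s_l)$ and the point $y$ has type $(U_{l+1},s_{l+1})$. The words determined by any two of these types differ at $o(\theta^n)$ positions.

There are $l<l'$ with $U_l=U_{l'}$. Suppose $q=|s_l-s_{l'}|$ is nonzero. The two windows inside $\sigma^n(U_l)$ then form a legal word $w$ of length $m+q\ge2Lq$, and $w[j]\ne w[j+q]$ for only $o(\theta^n)$ indices $j$. For large $n$ this contradicts Lemma~\ref{rigid}(b). Hence $s_l=s_{l'}$.

Consider the $n$-tiles of $y$ and of $x$ that cover the left end of $I_j$. The difference of their starting points is $s_j-s_{j+1}$. So $s_j-s_{j+1}$ equals $t'-t$ plus a signed sum of at most $C=2\kappa(H+H'+\kappa)$ tile lengths $|\sigma^n(a)|$. Summing over $l\le j<l'$ shows that $(l'-l)(t'-t)$ is a signed sum of at most $BC$ tile lengths. Let $G(H')$ consist of all such signed sums, regarded as sequences in $n$, divided by the integers $1,\dots,B$.
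\end{proof}

A \emph{pair} is a triple $(U,V,g)$, where $U,V$ are legal words and $g\in G$, such that
\[
J=[0,\lambda(U)]\cap[\lambda(g),\lambda(g)+\lambda(V)]
\]
has positive length. We call $g$ its \emph{offset} and $J$ its \emph{interval}. When $g(n)\in\Z$, the $n$th \emph{picture} of the pair consists of $\sigma^n(U)$ written from position $0$ and $\sigma^n(V)$ written from position $g(n)$.

Let $[\alpha,\beta]\subset J$ with $\alpha<\beta$, and let $\cN$ be an infinite set. The pair \emph{agrees on $[\alpha,\beta]$ along $\cN$} if, for $n\in\cN$, we have $g(n)\in\Z$ and the $n$th picture has $o(\theta^n)$ mismatches in $[\alpha\theta^n,\beta\theta^n]$.

An \emph{overlap} is a pair whose words are single letters, and a \emph{coincidence} is an overlap $(a,a,0)$. These terms, and the subdivision below, follow Solomyak's overlap algorithm \cite{Sol}. Our offsets are sequences instead of real numbers because a displacement of size $o(\theta^n)$ can destroy agreement.

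Take a pair $(U,V,g)$, a prefix $pa$ of $\sigma^j(U)$, and a prefix $p'b$ of $\sigma^j(V)$, where $a,b\in A$. Suppose that the intervals
\[
\theta^{-j}[\lambda(p),\lambda(pa)]\quad\text{and}\quad\lambda(g)+\theta^{-j}[\lambda(p'),\lambda(p'b)]
\]
have an intersection of positive length. Then the overlap $(a,b,g')$, where
\begin{equation}\label{child}
g'(n)=g(n+j)+|\sigma^n(p')|-|\sigma^n(p)|,
\end{equation}
is a \emph{descendant of depth $j$}, and we say it \emph{occupies} that intersection. Its $(n-j)$th picture is a translate of part of the $n$th picture of the pair. The descendants of depth $j$ divide $J$ into intervals of length at most $\kappa\theta^{-j}$. Their \emph{children}, that is, their own descendants of depth one, are the descendants of depth $j+1$. The children of a coincidence are coincidences.

Put $G_0=G(H+\kappa+2)$.

\begin{lemma}\label{finite}
Suppose a pair agrees on $[\alpha,\beta]$ along an infinite set, and $\theta^j(\beta-\alpha)\ge H+1$. Then every descendant of depth $j$ that occupies an interval meeting $[\alpha,\beta]$ has its offset in $G_0$.
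\end{lemma}

\begin{proof}
Choose a subinterval of $[\alpha,\beta]$ of length $(H+1)\theta^{-j}$ that meets the occupied interval. Extend the two words of the $n$th picture, with their tiles, to points of $X$. Apply Lemma~\ref{offset} to their $(n-j)$-tiles on the corresponding range of positions. It shows that the offset of the descendant coincides with one element of $G_0$ at infinitely many arguments. By (S4) the two are equal.
\end{proof}

Call an overlap \emph{null} if it has only finitely many distinct descendants, and each of them has a coincidence among its own descendants.

\begin{lemma}\label{null}
For an overlap with interval $J$, the following are equivalent:
\begin{itemize}
\item[(i)] it is null;
\item[(ii)] it agrees on $J$ along the set of all large integers;
\item[(iii)] it agrees on $J$ along some infinite set.
\end{itemize}
It is decidable whether an overlap is null.
\end{lemma}

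\begin{proof}
Assume (i). Some descendant has offset $0$, so by \eqref{child} the original offset takes integer values for all large $n$. By finiteness there are $j$ and $\eta>0$ such that, for each descendant, the coincidences at depth $j$ below it occupy a proportion at least $\eta$ of its interval. The descendants of depth $jl$ that are not coincidences therefore occupy total length at most $(1-\eta)^l|J|$. So the $n$th picture has at most $((1-\eta)^l|J|+o(1))\theta^n$ mismatches, for each fixed $l$. This proves (ii), and (ii) implies (iii).

Assume (iii). By Lemma~\ref{finite} there are only finitely many distinct descendants. Each of them again satisfies (iii), so it suffices to show that an overlap satisfying (iii) has a coincidence among its descendants.

Suppose it has none. By (S4) we can fix $m$ so large that every descendant $(a,b,g')$ has two properties. First, $g'(m)\ne0$ unless $g'=0$. Second, the intervals $[0,|\sigma^m(a)|)$ and $g'(m)+[0,|\sigma^m(b)|)$ intersect.

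In the $n$th picture, each descendant of depth $n-m$ now gives an $m$-tile of the first word and an $m$-tile of the second that intersect, but differ in position or in label. Counted with multiplicity, there are at least $|J|\theta^{n-m}/\kappa$ such descendants, and the intersections are pairwise disjoint. Choose a position in each. By (S3), every chosen position is within $R_m$ of a mismatch or of an end of the common range. So the number of mismatches is at least a positive constant times $\theta^n$ for large $n$, contradicting (iii).

To decide whether an overlap is null, choose $j$ with $\theta^j|J|\ge H+1$ and explore the graph of its descendants of depth at least $j$. If an offset outside $G_0$ appears, the overlap is not null, by Lemma~\ref{finite}. Otherwise the exploration ends with a finite graph, in which we test whether a coincidence can be reached from every vertex.
\end{proof}

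Suppose a pair agrees on $[\alpha,\beta]$ along some infinite set. Then every descendant occupying a subinterval of $[\alpha,\beta]$ is null. Those of depth $j$ fill all of $[\alpha,\beta]$ except for length at most $2\kappa\theta^{-j}$. Hence the pair agrees on $[\alpha,\beta]$ along all large integers, and from now on we simply say that it \emph{agrees} on $[\alpha,\beta]$.

The next proof reads an extremal value off a cycle in a finite graph, as is done for critical exponents in \cite{Kri,SS}.

\begin{theorem}\label{ends}
Given a pair, one can compute finitely many intervals with endpoints in $\Q(\theta)$ such that the pair agrees on an interval of length at least $1$ if and only if that interval is contained in one of them.
\end{theorem}

\begin{proof}
Choose $j$ with $\kappa\theta^{-j}\le1/2$. An interval of agreement of length at least $1$ contains the interval occupied by a null descendant of depth $j$. So it suffices to fix such a descendant, occupying $[\alpha,\alpha']$ say, and find how far agreement extends on either side. We treat the right side; the left is symmetric.

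If all descendants of depth $j$ to its right are null, agreement extends to the right end of $J$. Otherwise let $o_0$ be the first one that is not null. An overlap whose children are all null is itself null. So we can define $o_{l+1}$ to be the leftmost child of $o_l$ that is not null.

The intervals occupied by the $o_l$ are nested and shrink to a point $\beta$. Let $\beta_l$ be their left ends. Each $[\alpha,\beta_l]$ is filled by finitely many null descendants. Hence the pair agrees on $[\alpha,\beta_l]$, and so on $[\alpha,\beta]$. It does not agree on $[\alpha,\beta']$ for any $\beta'>\beta$, since that would make $o_l$ null for large $l$.

By Lemma~\ref{finite}, applied to $[\alpha,\beta]$, the offset of $o_l$ lies in $G_0$ for all large $l$. Since $o_l$ determines $o_{l+1}$, the sequence $(o_l)$ is eventually periodic, and we find its period by computing until a term repeats. Finally,
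\[
\beta=\beta_0+\sum_{l\ge0}c(o_l)\,\theta^{-j-l},
\]
where $c(o_l)=\theta^{j+l}(\beta_{l+1}-\beta_l)$ is a computable element of $\Q(\theta)$ that depends only on the overlap $o_l$. Summing the geometric series gives $\beta\in\Q(\theta)$.
\end{proof}

\section{Computing the covering number}

We continue to assume that $T$ is not rigid, except in Theorem~\ref{covthm}. We now replace schemes by finite objects.

A \emph{frame} is a finite list $(U_1,g_1),\dots,(U_m,g_m)$ of legal words and elements of $G$, with $g_1=0$. A \emph{template} is a frame together with an interval $[\alpha,\beta]$ of length at least $1$ on which all the pairs $(U_1,U_j,g_j)$ agree. By Theorem~\ref{ends}, the parameters $(\alpha,\beta)$ allowed for a given frame form a computable finite union of compact polygons defined over $\Q(\theta)$.

In a legal word $z$, each factorization $z=pU_jp'$ produces a \emph{mark} $\lambda(p)-\lambda(g_j)$ and a \emph{candidate}
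\[
\lambda(p)-\lambda(g_j)+[\alpha,\beta]\ \subset\ [\lambda(p),\lambda(pU_j)].
\]
Given an $r$-tuple of templates, let $\cov(z)$ be the largest total length of a set of candidates in $z$ with disjoint interiors. The \emph{density} of the tuple is $\lim_{|z|\to\infty}\cov(z)/\lambda(z)$, which exists by Lemma~\ref{additive}.

\begin{lemma}\label{templates}
\begin{itemize}
\item[(a)] The density of any $r$ templates is at most $F_r$.
\item[(b)] Given $H_1$, one can compute a finite set of frames with the following property. Suppose that all lengths in the $i$th term of an $r$-scheme lie between $(H+1)\theta^{n_i}$ and $H_1\theta^{n_i}$. Then there are a subsequence and $r$ templates with frames in this set such that, for every legal $z$, the occurrences in $\sigma^{n_i}(z)$ of words of $\cW_i$, rescaled by $\theta^{-n_i}$, converge to the candidates in $z$. Along this subsequence, $\limsup_i\dens(\cW_i)$ is at most the density of the templates.
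\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix a small $\eta>0$. For a template and large $n$, write each $\sigma^n(U_j)$ from position $g_j(n)$, and read off the positions in $[(\alpha+\eta)\theta^n,(\beta-\eta)\theta^n]$. The resulting words form a family whose diameter tends to zero. Doing this for each template gives an $r$-scheme.

For fixed $z$ and large $n$, candidates in $z$ with disjoint interiors give disjoint occurrences in $\sigma^n(z)$. Cut a point of $X$ into blocks of $N$ consecutive $n$-tiles. Lemma~\ref{schemes} then gives
\[
F_r\ge(1-2\eta)\min_{|z|=N}\frac{\cov(z)}{\lambda(z)},
\]
where $z$ ranges over legal words. Let $N\to\infty$ and $\eta\to0$.

(b) Pass to a subsequence on which $n=n_i$ increases, and consider one family, of length $h$. Give each occurrence of one of its words in a point of $X$ a type $(U,s)$, as in the proof of Lemma~\ref{offset}. Here $|U|\le\kappa H_1+2$ and $0\le s<\kappa\theta^n$.

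Choose one type $(U_1,s_1)$ for each $i$. Align an occurrence of this type with an occurrence of any other type $(U,s)$. Lemma~\ref{offset} gives $s_1-s=g(n)$ for some $g\in G(\kappa)$. This holds for all types once $i$ is large, since otherwise we could choose an offending type for infinitely many $i$.

So along a subsequence the types are exactly the pairs $(U_j,s_1-g_j(n))$ for one fixed frame, taken from a computable finite set. Along a further subsequence, $s_1/\theta^n\to\alpha$ and $(s_1+h)/\theta^n\to\beta$. The diameter of the family tends to zero, so every pair $(U_1,U_j,g_j)$ agrees on $[\alpha,\beta]$, and we have a template. The occurrences in $\sigma^n(z)$ start at the positions $|\sigma^n(p)|+s_1-g_j(n)$ with $z=pU_jp'$. This proves the convergence. We repeat the construction for all $r$ families.

Disjoint occurrences converge to candidates with disjoint interiors. Cutting into blocks as in (a), and allowing for one occurrence across each cut, we get
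\[
\limsup_i\dens(\cW_i)\le\max_{|z|=N}\frac{\cov(z)+H_1}{\lambda(z)}.
\]
Now let $N\to\infty$.
\end{proof}

We also need a standard fact about automata reading the words $\sigma^n(a)$; compare \cite{CT}.

\begin{lemma}\label{automata}
Fix $a\in A$ and a complete deterministic finite automaton with an integer weight on each transition. The state reached on $\sigma^n(a)$ is eventually periodic in $n$, with computable preperiod and period. If $W_n$ is the total weight of this run and $W_n/\theta^n$ converges, then the limit is a computable element of $\Q(\theta)$.
\end{lemma}

\begin{proof}
Let $\tau_n$ be the list of the transition maps of the words $\sigma^n(b)$, for $b\in A$. It takes finitely many values and determines $\tau_{n+1}$, which proves the first claim.

Let $v_n$ be the vector of the total weights of all the $\sigma^n(b)$, read from all states. Then $v_{n+1}=M_nv_n$ for an integer matrix $M_n$ that depends only on $\tau_n$. Hence $\sum_nW_nt^n$ is a computable element of $\Q(t)$. By Abel's theorem, the limit is the value of the rational function $(1-\theta t)\sum_nW_nt^n$ at $t=1/\theta$.
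\end{proof}

\begin{theorem}\label{covthm}
The covering number of every primitive aperiodic substitution lies in $\Q(\theta)$.
\end{theorem}

\begin{proof}
If $T$ is rigid, then $F^*=1$ by Lemma~\ref{rigid}. Assume it is not. Every $1$-scheme eventually satisfies the hypothesis of Lemma~\ref{templates}(b) with $H_1=\theta(H+1)$. By Lemmas~\ref{schemes} and~\ref{templates}, $F^*$ is the supremum of the densities of the templates whose frames lie in a computable finite set.

Fix one such frame that admits a template. The possible lengths $\ell=\beta-\alpha$ fill an interval $[1,\ell_0]$, with $\ell_0\in\Q(\theta)$. The number $\cov(z)$ is $\ell$ times the largest size of a set of marks in $z$ at mutual distances at least $\ell$. In particular, the density depends only on $\ell$.

Let $E$ consist of $\ell_0$ and of all distances in $[1,\ell_0]$ between two marks of a legal word. Two such marks come from a factor of bounded length, so $E$ is a computable finite subset of $\Q(\theta)$. If $\ell\notin E$, raising $\ell$ to the next element of $E$ does not change which sets of marks are allowed. It therefore suffices to consider $\ell\in E$.

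For fixed $\ell$, a largest set of marks is found greedily. Scan the marks from left to right, and keep each one that lies at least $\ell$ beyond the last one kept. Every mark is at bounded distance from the occurrence that produces it. So a finite automaton reading $z$ can carry out the scan with bounded delay. It remembers a bounded number of recent letters, and the last mark kept if that mark came from those letters. Weight each transition by the number of marks kept. Then
\[
W_n=\cov(\sigma^n(a))/\ell+O(1),
\]
and the density equals $(\ell/\lambda(a))\lim_nW_n/\theta^n$. By Lemma~\ref{automata} it lies in $\Q(\theta)$. Thus $F^*$ is the largest of finitely many elements of $\Q(\theta)$.
\end{proof}

\begin{corollary}\label{covalg}
There is an algorithm that computes the covering number of any primitive aperiodic substitution whose system is not rigid.
\end{corollary}

\begin{proof}
The frames, the sets $E$ and the automata in the last proof are all computable. Compute each density by Lemma~\ref{automata}, and take the maximum.
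\end{proof}

\section{Computing the rank}

Again assume that $T$ is not rigid. With several towers there is a new difficulty: their heights can be of different orders of magnitude. We handle it by induction, using a quantitative form of the statement $F_r<1$.

Let $K\ge1$ and $0<\gamma<1$. Call $(K,\gamma)$ an \emph{$r$-gap} if, for every $r$-scheme and all large $i$,
\begin{equation}\label{gap}
\cov_i(w)\le(1-\gamma)|w|\quad\text{for all legal $w$ with }|w|\ge Kh,
\end{equation}
where $h$ is the largest length in $\cW_i$. If an $r$-gap exists, then $F_r<1$. An $r$-gap is also an $s$-gap for $s<r$, since families may be repeated.

\begin{lemma}\label{scales}
Let $r\ge2$, let $(K,\gamma)$ be an $(r-1)$-gap, and put $\rho=\gamma/(4K)$. Suppose that the lengths $h_1\ge\dots\ge h_r$ in each term of an $r$-scheme satisfy $h_{s+1}\le\rho h_s$, for some fixed $s$. Then \eqref{gap} holds for all large $i$, with the constants $(K,\gamma^2/2)$.
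\end{lemma}

\begin{proof}
Take disjoint occurrences in a legal word $w$ with $|w|\ge Kh_1$. Those from the first $s$ families leave at least $\gamma|w|$ positions uncovered. These positions form at most $|w|/h_s+1\le2|w|/h_s$ intervals. The intervals shorter than $Kh_{s+1}$ have total length at most $2K\rho|w|=\gamma|w|/2$. In each of the others, the last $r-s$ families leave a proportion at least $\gamma$ uncovered.
\end{proof}

For comparable heights we use templates. A \emph{chain} is a sequence of candidates in a legal word, each of which begins where the previous one ends. A tuple of templates \emph{tiles} if it has arbitrarily long chains.

\begin{lemma}\label{tiling}
Let a finite set of frames and an integer $r$ be given, and let $D$ be an integer larger than $\lambda(U)+1$ for every word $U$ of these frames. One can decide whether some $r$ templates with these frames tile. If some do, then $F_r=1$.

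If none do, one can compute $N$ and $\eta>0$ with the following property. For all such $r$-tuples and all legal $z$ of length $N$, every set of candidates in $z$ with disjoint interiors leaves length at least $\eta$ of $[D,\lambda(z)-D]$ uncovered.
\end{lemma}

\begin{proof}
First fix a tuple whose parameters lie in $\Q(\theta)$. Say that a legal word $z$ with $\lambda(z)>2D$ is \emph{crossed} if a chain in $z$ covers $[D,\lambda(z)-D]$.

Suppose the tuple tiles. By (S2), any given $z$ occurs within the span of a sufficiently long chain. The members of that chain that meet the part $[D,\lambda(z)-D]$ of this occurrence are candidates in $z$, by the choice of $D$. So every legal $z$ with $\lambda(z)>2D$ is crossed. The density is then $1$, and $F_r=1$ by Lemma~\ref{templates}(a).

It also follows that the tuple tiles if and only if $\sigma^n(a)$ is crossed for infinitely many $n$. A nondeterministic finite automaton can recognize the crossed words among the legal ones. It guesses the chain from left to right, remembering a bounded number of recent letters and the current end of the chain relative to them. After determinizing, Lemma~\ref{automata} decides whether the tuple tiles.

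Now fix the $r$ frames and let the parameters $(\alpha_s,\beta_s)$, for $1\le s\le r$, vary. Whether one candidate ends where another begins is expressed by an equation $\beta_s-\alpha_t=e$. Here $e$ is a difference of two marks, and only those with $|e|\le D$ matter. This gives a computable finite list of equations over $\Q(\theta)$, and the chains depend only on which of them hold. By linear programming we list the patterns of true and false equations that occur, and choose parameters in $\Q(\theta)$ for each. We then test each choice as above.

Suppose that no tuple tiles. There are finitely many patterns, so the number of members of a chain is bounded uniformly in the parameters. For a legal $z$ with $\lambda(z)>2D$, let $\eta(z)$ be the infimum of the uncovered length of $[D,\lambda(z)-D]$, over all tuples and all sets of candidates with disjoint interiors.

For each of the finitely many choices of frames and candidates, disjointness of interiors is a closed condition on a compact set of parameters, and the uncovered length is continuous and piecewise linear. So $\eta(z)$ is attained, and is computable by linear programming. If $\eta(z)=0$, there is a chain with at least $(\lambda(z)-2D)/D$ members. Hence $\eta=\min_{|z|=N}\eta(z)$ is positive for all large $N$. We find such an $N$ by trying successive values.
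\end{proof}

\begin{theorem}\label{rankthm}
There is an algorithm that computes the rank of any primitive aperiodic substitution whose system is not rigid.
\end{theorem}

\begin{proof}
We treat $r=1,2,\dots$ in turn. At stage $r$ we either find that $F_r=1$, or compute an $r$-gap.

If $r\ge2$, let $(K,\gamma)$ be the gap from the previous stage, and put $\rho=\gamma/(4K)$. If $r=1$, put $K=\gamma=\rho=1$. Apply Lemma~\ref{tiling} to the frames given by Lemma~\ref{templates}(b) for $H_1=\theta(H+1)\rho^{-r}$. If some tuple tiles, then $F_r=1$. The previous stages showed that $F_s<1$ for $s<r$, so the rank is $r$.

Otherwise we obtain $N$ and $\eta$. We claim that
\[
K'=\max(K,4\kappa N),\qquad\gamma'=\min\Bigl(\frac{\gamma^2}{2},\frac{\eta}{4\kappa N}\Bigr)
\]
form an $r$-gap. If not, then after passing to a subsequence there is an $r$-scheme for which \eqref{gap} fails with these constants for every $i$. Order its lengths as $h_1\ge\dots\ge h_r$. By Lemma~\ref{scales}, no inequality $h_{s+1}\le\rho h_s$ holds for infinitely many $i$. So $h_1\le\rho^{-r}h_r$ for large $i$.

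Choose $n=n_i$ with $H+1\le h_r/\theta^n\le\theta(H+1)$, and pass to a subsequence given by Lemma~\ref{templates}(b). Consider any disjoint occurrences in a point of $X$, and a block $\sigma^n(z)$ of $N$ consecutive $n$-tiles. For large $i$, every occurrence that meets the part of the block corresponding to $[D,\lambda(z)-D]$ lies inside the block. By the convergence to candidates and Lemma~\ref{tiling}, at least $\eta\theta^n/2$ positions of the block are uncovered.

A factor $w$ with $|w|\ge K'h_1\ge4\kappa N\theta^n$ contains at least $|w|/(2\kappa N\theta^n)$ disjoint blocks of this kind. So at least $\gamma'|w|$ of its positions are uncovered. This contradiction proves the claim.

The $d$ families $\{\sigma^n(a)\}$, for $a\in A$, show that $F_d=1$. The algorithm therefore stops by stage $d$.
\end{proof}

\section{Application to automatic sequences}

Let $\sigma$ have constant length $k$, so that $\theta=k$. To remove the hypothesis on rigidity we use the reduction of Host and Parreau \cite{HP}. Another criterion for rigidity in constant length is given in \cite{DMR}.

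The distances $\bar d(\sigma^n(a),\sigma^n(b))$ are non-increasing in $n$. Call their limit $d_\infty(a,b)$, and write $a\sim b$ if it is zero. This is an equivalence relation. Consider the graph on $A\times A$ with edges from $(a,b)$ to the $k$ pairs $(\sigma(a)[j],\sigma(b)[j])$. Then $d_\infty(a,b)$ is the probability that the random walk from $(a,b)$ never reaches the diagonal. So $\sim$ is computable, and $\sigma$ induces a primitive substitution $\bar\sigma$ of length $k$ on $A/{\sim}$. Its subshift $\bar X$ is the letter-by-letter image of $X$.

\begin{lemma}\label{constrigid}
$T$ is rigid if and only if $\bar X$ is finite.
\end{lemma}

\begin{proof}
Let $\phi$ be as in the proof of Lemma~\ref{rigid}. Computing frequencies in the sequences $\sigma^n(x)$ gives
\[
\phi(qk^n)=\int\bar d\bigl(\sigma^n(x[0]),\sigma^n(x[q])\bigr)\,d\mu(x).
\]
If $\bar X$ is finite, let $q$ be a common period of its points. Then $\phi(qk^n)\to0$, so $T$ is rigid.

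If $\bar X$ is infinite, apply (S3) to the $1$-tiles of $\bar\sigma$. There is an $R$ such that, whenever $k\nmid q$, every point of $\bar X$ differs from its shift by $q$ somewhere in $[-R,R]$. Hence $x[0]\not\sim x[q]$ with probability at least $1/(2R+1)$. For all such $q$ and all $n\ge0$ we get
\[
\phi(qk^n)\ge\frac{1}{2R+1}\min_{a\not\sim b}d_\infty(a,b)>0,
\]
so $T$ is not rigid.
\end{proof}

\begin{theorem}\label{constthm}
The covering number of a primitive aperiodic substitution of constant length is rational. There is an algorithm that, given any such substitution, computes its rank and its covering number.
\end{theorem}

\begin{proof}
Rationality is Theorem~\ref{covthm} with $\theta=k$. It is decidable whether a primitive substitution generates a periodic sequence \cite{HL,Pan}, so Lemma~\ref{constrigid} decides whether $T$ is rigid. If it is, both invariants equal $1$. If it is not, apply Corollary~\ref{covalg} and Theorem~\ref{rankthm}.
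\end{proof}

\begin{corollary}
The system generated by a uniformly recurrent, non-periodic automatic sequence has a rational covering number.
\end{corollary}

\begin{proof}
M\"ullner and Yassawi \cite{MY} proved that such a system is conjugate to the system of a primitive substitution of constant length.
\end{proof}

\section{Open problems}

Is rigidity decidable for all primitive substitutions? A positive answer would remove the hypothesis from Corollary~\ref{covalg} and Theorem~\ref{rankthm}. Related questions on rigid substitutions are raised in \cite{BKOR}.

When $r$ is strictly between $1$ and the rank, our method shows that $F_r<1$ but does not find its value. We do not know whether these numbers also lie in $\Q(\theta)$. Finally, our algorithms search very large finite sets, and we have not determined the complexity of either problem.

\end{document}
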